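\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[DC decomposition of the singular set of distance functions]{Delta-convex decomposition of the singular set of distance functions in all codimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the singular set of the distance function from an arbitrary closed subset of a complete Finsler manifold is a countable disjoint union of delta-convex submanifolds, with no exceptional set. This solves a problem of Miura and Tanaka in every dimension. More generally, the points at which a semi-concave function has a non-reachable supergradient form a countable union of delta-convex submanifolds, and every such union arises in this way. We also prove that singularities propagate along delta-convex graphs under the Albano--Cannarsa condition, extending a planar theorem of Zaj\'{i}\v{c}ek to all dimensions. The main tool is a delta-convex selection theorem for points with a small subgradient.
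\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper $M$ is a connected smooth Finsler manifold of dimension $m\geq2$, complete both forward and backward, and $N\subset M$ is a nonempty closed set. We study the function
\[
d_N(p):=\inf_{q\in N}d(q,p),\qquad p\in M\setminus N,
\]
and its \emph{singular set} $\Sigma(N):=\Sigma(d_N)$, where $\Sigma(v)$ denotes the set of points at which a function $v$ is not differentiable.

The set $\Sigma(N)$ consists of the points reached by at least two shortest geodesics from $N$. It is known as the ambiguous locus or the medial axis, and it is the model case of the singular set of a viscosity solution to a Hamilton--Jacobi equation. By a theorem of Zaj\'{i}\v{c}ek \cite{Z79} it is \emph{contained} in countably many delta-convex (DC) hypersurfaces, that is, hypersurfaces which are locally graphs of differences of convex functions. Our aim is to prove that it is \emph{equal} to a countable union of DC submanifolds.

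\subsection{Main results}

To our knowledge, the strongest previous result of this kind is the following.

\begin{theorem}[Miura--Tanaka {\cite[Theorems 1.2 and 1.4]{MT}}]\label{thm:MT}
The set $\Sigma(N)$ is the union of countably many DC hypersurfaces and of a remainder that can be covered by countably many DC submanifolds of dimension $m-2$. If $m=2$, then $\Sigma(N)$ is the union of its isolated points and countably many DC Jordan arcs.
\end{theorem}

For $m\geq3$ the submanifolds covering the remainder may leave $\Sigma(N)$. Miura and Tanaka asked whether all of $\Sigma(N)$ is a countable union of DC submanifolds \cite[Problem 1.5]{MT}. They regarded this as open already for Lipschitz submanifolds and $M=\R^m$. They also asked whether the remainder can at least be pushed to higher codimension \cite[Problem 2.13]{MT}.

We answer both questions affirmatively. Let $\partial d_N(p)\subset T_p^*M$ be the generalized differential of $d_N$, a compact convex set. Then $\Sigma(N)$ is partitioned into the strata
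\[
\Sigma_{[k]}(N):=\{p\in M\setminus N\mid \dim\partial d_N(p)=k\},\qquad 1\leq k\leq m.
\]
In Euclidean space, $k$ is the affine dimension of the set of points of $N$ nearest to $p$. We measure diameters in $T_p^*M$ by an arbitrary fixed Riemannian metric.

\begin{theorem}[Full structure in any dimension]\label{thm:main}
For every nonempty closed set $N\subset M$ the following hold.
\begin{itemize}
\item[(i)] $\Sigma(N)$ is a countable union of pairwise disjoint DC submanifolds.
\item[(ii)] For $1\leq k\leq m$ there are countably many $(m-k)$-dimensional DC submanifolds $S_{k,j}$ such that
\[
\Sigma_{[k]}(N)\subset\bigcup_j S_{k,j}\subset\Sigma(N).
\]
\item[(iii)] If $K\subset M\setminus N$ is compact and $\delta>0$, then $\{p\in K\mid\diam\partial d_N(p)\geq\delta\}$ is covered by finitely many DC submanifolds contained in $\Sigma(N)$.
\end{itemize}
\end{theorem}

\begin{remark}[Optimality]
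In (ii), DC regularity cannot be improved to $C^1$, by \cite[Proposition 2.10]{MT}. Nor can one require $S_{k,j}\subset\bigcup_{l\geq k}\Sigma_{[l]}(N)$. Indeed, in Example \ref{ex:cantor} we have $M=\R^3$ and $\Sigma_{[3]}(N)=\emptyset$, while $\Sigma_{[2]}(N)$ is a Cantor set which meets no hypersurface contained in $\Sigma(N)$.
\end{remark}

The second assertion of Theorem \ref{thm:MT} also extends to all dimensions. A \emph{DC cell} is a DC graph over a closed ball (Definition \ref{def:DC}); one-dimensional DC cells are DC Jordan arcs.

\begin{theorem}[Splitting off the isolated points]\label{thm:cells}
The non-isolated points of $\Sigma(N)$ form a countable union of DC cells of positive dimension.
\end{theorem}

Both theorems come from results about an arbitrary (locally) semi-concave function $v$ on an open set $\Omega\subset\R^m$. Let $D^*v(x)$ be the set of reachable gradients at $x$, let $\partial v(x)=\conv D^*v(x)$, and put
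\[
\Sigma_*(v):=\{x\in\Omega\mid \partial v(x)\neq D^*v(x)\}\subset\Sigma(v).
\]
For distance functions $\Sigma_*=\Sigma$. In general, by Zaj\'{i}\v{c}ek \cite{Z79} and Pavlica \cite{Pav}, $\Sigma(v)$ can be any $F_\sigma$-subset of a countable union of DC hypersurfaces. The sets $\Sigma_*(v)$ are much more rigid, and we characterize them completely.

\begin{theorem}[Characterization]\label{thm:char}
For every semi-concave function $v$ on an open subset of $\R^m$, the set $\Sigma_*(v)$ is a countable union of DC submanifolds of positive codimension. Conversely, for every such union $A\subset\R^m$ there is a concave function $v:\R^m\to\R$ with $\Sigma_*(v)=\Sigma(v)=A$.
\end{theorem}

Finally, Theorem \ref{thm:prop} below shows that singularities propagate from $x_0$ along a DC graph over a cone whenever the Albano--Cannarsa condition
\begin{equation}\label{eq:AC}
\bd[\partial v(x_0)]\setminus D^*v(x_0)\neq\emptyset
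\end{equation}
holds, where $\bd$ is the topological boundary in $\R^m$. In particular, a DC arc in $\Sigma(v)$ issues from $x_0$. Zaj\'{i}\v{c}ek \cite{Z10} proved the existence of such an arc for $m=2$ and left the case $m>2$ open.

\subsection{Literature}

Upper bounds for the strata go back to Erd\H{o}s \cite{Erd}. Zaj\'{i}\v{c}ek \cite{Z79} covered the $k$-th stratum of a convex function by countably many DC submanifolds of codimension $k$. For related rectifiability theorems see Alberti--Ambrosio--Cannarsa \cite{AAC}, Liang \cite{Lia}, and the recent work of Durand--Liang--Zhang \cite{DLZ}. In these results the covering surfaces are not required to consist of singular points.

In the opposite direction, Ambrosio--Cannarsa--Soner \cite{ACS} bounded the dimension of the singular set from below. Albano--Cannarsa \cite{AC} showed that under \eqref{eq:AC} it contains a nontrivial Lipschitz image of a truncated cone, without asserting that this image is a submanifold. Singular arcs were studied further by Cannarsa--Yu \cite{CY}. See \cite{CCF,CCHW} for topological and dynamical results, and \cite{AG,Bia} for the structure in higher codimension when the data are smooth or definable.

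The closest predecessor of Theorem \ref{thm:main} (ii) is \cite[Theorem 2.11]{MT}. It produces a DC submanifold of codimension $k$ through a point of $\R^m$ that has exactly $k+1$ nearest points, provided they are affinely independent. The proof splits $N$ into $k+1$ separate pieces near these points and applies the DC implicit function theorem of Vesel\'{y}--Zaj\'{i}\v{c}ek \cite{VZ}. This method is not available when the nearest points form, say, a circle.

We replace the implicit function theorem by a selection theorem. For a superlinear convex function $u(t,z)$ and $r>0$, we find a DC map $\phi$ such that $u(t,\cdot)$ has a subgradient of length at most $r$ at $\phi(t)$, for every $t$. This may be seen as a finite-dimensional Br{\o}ndsted--Rockafellar theorem \cite{BR} with DC dependence on parameters; for variational principles with continuous dependence see \cite{Ves}. The admissible values of $\phi(t)$ need not form a convex set, so one cannot simply smooth a continuous selection.

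Two ingredients are borrowed. Obtaining DC functions as difference quotients of a partial conjugate is an idea of Zaj\'{i}\v{c}ek \cite{Z79}. Detecting singular points through a supergradient close to a non-reachable one, found by quadratic penalization, is the method of Albano--Cannarsa \cite{AC}. The new ingredients are an avoidance lemma (Lemma \ref{lem:avoid}) and the induction on dimension that it makes possible.

\subsection{Organization}

Section \ref{sec:selection} contains the selection theorem. In Section \ref{sec:Euclid} we apply it to semi-concave functions, and prove Theorem \ref{thm:char} and the propagation theorem. Theorems \ref{thm:main} and \ref{thm:cells} are deduced in Section \ref{sec:Finsler}. The appendix gives the example mentioned above.

\section{A DC selection theorem}\label{sec:selection}

\subsection{DC maps, submanifolds, and cells}

A map from an open subset of $\R^n$ to $\R^k$ is called \emph{DC} if each component is locally a difference of two convex functions. Such maps are locally Lipschitz. By Hartman's theorem \cite{Har}, compositions of DC maps are DC. In particular, linear combinations, maxima, and minima of finitely many DC functions are DC. We allow $\R^0=\{0\}$, and countable families may be finite or empty.

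\begin{definition}\label{def:DC}
Let $1\leq d\leq m-1$. A set $S\subset\R^m$ is a \emph{$d$-dimensional DC submanifold} if near each of its points it coincides, after an isometry, with the graph of a DC map from an open subset of $\R^d$ to $\R^{m-d}$. The part of such a graph lying over a closed ball is a \emph{$d$-dimensional DC cell}. In dimension zero both terms mean a point. In $M$, both notions are defined through charts.
\end{definition}

This is the notion of DC submanifold used in \cite{MT}; it is invariant under diffeomorphisms \cite[Lemma 3.4]{MT}. Submanifolds need not be closed or connected. By the Lindel\"of property, each one is a countable union of arbitrarily small DC cells of the same dimension.

\subsection{Saddle functions}

Let $B_r$ be the closed ball of radius $r$ about the origin of $\R^k$, let $B:=B_1$, and let $e_1,\dots,e_k$ be the standard basis. By a \emph{saddle function} we mean a continuous function $g:\R^n\times B\to\R$, for some $n\geq0$, such that $g(t,q)$ is concave in $t$ and convex in $q$. For $z\in\R^k$, $q\in B$, and $0<r\leq1$, define the \emph{gap} and the \emph{defect} by
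\begin{align*}
\gamma(t,z,q)&:=g(t,q)-z\cdot q-\min_{q'\in B}\big(g(t,q')-z\cdot q'\big),\\
\Delta_r(t,z)&:=\min_{q\in B_r}\gamma(t,z,q).
\end{align*}
Thus $\Delta_r(t,z)=0$ means that $z$ is a subgradient of $g(t,\cdot)$ at some point of $B_r$.

We usually suppress $t$. For a map $z=z(t)$ we write $\Delta_r(z)$ for the function $t\mapsto\Delta_r(t,z(t))$, and inequalities between such functions are meant pointwise. The following properties are immediate and will be used freely.
\begin{itemize}
\item $\gamma$ is nonnegative and convex in $q$, and $\Delta_r$ is nonincreasing in $r$.
\item $\gamma$ and $\Delta_r$ are $2$-Lipschitz in $z$.
\item $\Delta_r$ is a difference of two concave functions of $(t,z)$, hence DC.
\end{itemize}
Moreover, $(z-z')\cdot(q-q')=\gamma(z,q')+\gamma(z',q)-\gamma(z,q)-\gamma(z',q')$, so that
\begin{equation}\label{eq:mono}
(z-z')\cdot(q-q')\geq-\gamma(z,q)-\gamma(z',q').
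\end{equation}

\begin{theorem}[DC selection]\label{thm:selection}
For every $k\geq0$ and $\eta\in(0,1)$ there are $\rho\in(0,\eta]$ and $L>0$ with the following property. For every $n$ and every saddle function on $\R^n\times B$ there is a DC map $z:\R^n\to\R^k$ such that
\[
\Delta_\eta(z)=0\qquad\text{and}\qquad |z|\leq L\Delta_\rho(0).
\]
\end{theorem}

We will first choose $z$ so that, wherever the defect is positive, the near-minimizers of $\gamma(z,\cdot)$ lie in a thin slab. It then remains to control $k-1$ coordinates of a minimizer, which is done by induction.

\subsection{Avoidance and flattening}

The next lemma makes the defect small compared with the distance to finitely many given DC maps. Note that $\rho$ and $L$ do not depend on $\varepsilon$.

\begin{lemma}[Avoidance]\label{lem:avoid}
For all integers $k,J\geq1$ and every $\eta\in(0,1)$ there are $\rho\in(0,\eta]$ and $L>0$ with the following property. Given a saddle function on $\R^n\times B$, DC maps $z_0,\zeta_1,\dots,\zeta_J:\R^n\to\R^k$, and $\varepsilon>0$, there is a DC map $z:\R^n\to\R^k$ such that
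\[
|z-z_0|\leq L\Delta_\rho(z_0)\qquad\text{and}\qquad\Delta_\eta(z)\leq\varepsilon\min_{1\leq j\leq J}|z-\zeta_j|.
\]
\end{lemma}

\begin{proof}
In Steps 1--3 we treat the case $J=1$ and write $\zeta:=\zeta_1$.

\emph{Step 1: Definition of the map.}
Put
\[
r:=\frac{\eta}{2},\qquad\rho:=\frac{r^2}{8\sqrt k},\qquad h:=\frac{\rho}{\sqrt k}\min\Big\{1,\frac{\varepsilon}{2}\Big\},\qquad d:=\Delta_\rho(z_0).
\]
Let $y$ be the point of the cube $z_0+[-d/\rho,d/\rho]^k$ nearest to $\zeta$. Its coordinates are obtained from those of $\zeta$ by truncation, so $y$ is a DC map of $t$. In each coordinate in which $\zeta-y$ is nonzero, $y-z_0$ equals $d/\rho$ times the sign of $\zeta-y$. Hence
\begin{equation}\label{eq:cube}
|y-z_0|\leq\frac{\sqrt k\,d}{\rho},\qquad(\zeta-y)\cdot(y-z_0)\geq\frac d\rho\,|\zeta-y|.
\end{equation}
The DC function $\lambda:=\Delta_r(y)/r^2$ satisfies
\begin{equation}\label{eq:lambda}
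0\leq\lambda\leq r^{-2}\big(1+2\sqrt k/\rho\big)d.
\end{equation}
The function
\[
\Phi(t,w,s):=\min_{q\in B}\Big(g(t,q)-w\cdot q+\frac s2|q|^2\Big)
\]
is finite and concave on $\R^n\times\R^k\times\R$. Therefore
\[
z:=y+\frac1h\sum_{i=1}^k\big(\Phi(t,y+h\lambda e_i,\lambda)-\Phi(t,y,\lambda)\big)e_i
\]
is a DC map on all of $\R^n$.

We verify the two estimates at a fixed $t$. If $\lambda=0$, then $z=y$ and $\Delta_\eta(z)=0$, and \eqref{eq:cube} gives the bound on $|z-z_0|$. Suppose from now on that $\lambda>0$. Then $d>0$ by \eqref{eq:lambda}.

\emph{Step 2: Comparison with a proximal point.}
Let $q\in B$ be the minimizer in the definition of $\Phi(t,y,\lambda)$, and put $z^*:=y-\lambda q$. The optimality condition for $q$ says that $q$ also minimizes $g(t,q')-z^*\cdot q'$ over $q'\in B$, that is,
\begin{equation}\label{eq:zero}
\gamma(z^*,q)=0.
\end{equation}
By strong convexity, the expression minimized in $\Phi(t,y,\lambda)$ exceeds its minimum at $q'\in B$ by at least $\frac\lambda2|q'-q|^2$. Thus for all $w\in\R^k$,
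\[
-\frac{|w|^2}{2\lambda}\leq\Phi(t,y+w,\lambda)-\Phi(t,y,\lambda)+w\cdot q\leq0.
\]
Taking $w=h\lambda e_i$ we obtain
\begin{equation}\label{eq:approx}
|z-z^*|\leq\frac{\sqrt k\,h\lambda}{2}=\frac{\rho\lambda}{2}\min\Big\{1,\frac\varepsilon2\Big\}.
\end{equation}

Next we claim that
\begin{equation}\label{eq:q}
4\sqrt k\,\rho=\frac{r^2}{2}\leq|q|\leq\eta.
\end{equation}
Comparing $q$ with a point of $B_r$ that realizes $\Delta_r(y)$ gives
\[
\frac\lambda2|q|^2\leq\gamma(y,q)+\frac\lambda2|q|^2\leq\Delta_r(y)+\frac\lambda2r^2=\frac32\lambda r^2,
\]
which proves the upper bound. The lower bound is clear if $|q|>r$. If $|q|\leq r$, it follows from \eqref{eq:zero}, because
\[
\lambda r^2=\Delta_r(y)\leq\gamma(y,q)\leq2|y-z^*|=2\lambda|q|.
\]

\emph{Step 3: The proximal point stays away from $\zeta$.}
Choose $q_0\in B_\rho$ with $\gamma(z_0,q_0)=d$. By \eqref{eq:mono} and \eqref{eq:zero},
\[
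(y-z_0-\lambda q)\cdot(q-q_0)\geq-d.
\]
Since $|q|\geq\rho\geq|q_0|$, we have $q\cdot(q-q_0)\geq0$. Hence
\[
(y-z_0)\cdot q\geq-d-\rho|y-z_0|\geq-2\sqrt k\,d.
\]
Combining this with \eqref{eq:cube} and $|\zeta-y|\geq\lambda|q|-|\zeta-z^*|$, we get
\begin{align*}
\frac{\sqrt k\,d}{\rho}|\zeta-z^*|
&\geq(\zeta-z^*)\cdot(y-z_0)=(\zeta-y)\cdot(y-z_0)+\lambda q\cdot(y-z_0)\\
&\geq\frac d\rho\big(\lambda|q|-|\zeta-z^*|\big)-2\sqrt k\,\lambda d.
\end{align*}
Dividing by $d/\rho$ and using \eqref{eq:q}, we find $(1+\sqrt k)|\zeta-z^*|\geq2\sqrt k\,\rho\lambda$. Therefore $|\zeta-z^*|\geq\rho\lambda$, and $|z-\zeta|\geq\rho\lambda/2$ by \eqref{eq:approx}.

By \eqref{eq:zero} and \eqref{eq:q} we have $\Delta_\eta(z^*)=0$, so \eqref{eq:approx} gives
\[
\Delta_\eta(z)\leq2|z-z^*|\leq\frac{\varepsilon\rho\lambda}{2}\leq\varepsilon|z-\zeta|.
\]
Finally, $|z-z_0|\leq|y-z_0|+2\lambda\leq Ld$ with $L=L(k,\eta)$, by \eqref{eq:cube} and \eqref{eq:lambda}.

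\emph{Step 4: Induction on $J$.}
Let $J\geq2$. Let $(\rho_1,L_1)$ be the constants for one map and radius $\eta$, and let $(\rho,L')$ be those for $J-1$ maps and radius $\rho_1$. Choose $\varepsilon'>0$ so small that $\varepsilon(1/\varepsilon'-L_1)\geq1+2L_1$. By the induction hypothesis there is a DC map $z'$ with
\[
|z'-z_0|\leq L'\Delta_\rho(z_0),\qquad d':=\Delta_{\rho_1}(z')\leq\varepsilon'\min_{j<J}|z'-\zeta_j|.
\]
The case of one map, started at $z'$, gives a DC map $z$ with $|z-z'|\leq L_1d'$ and $\Delta_\eta(z)\leq\varepsilon|z-\zeta_J|$. For $j<J$ we have
\[
\Delta_\eta(z)\leq(1+2L_1)d'\leq\varepsilon(1/\varepsilon'-L_1)d'\leq\varepsilon|z-\zeta_j|.
\]
Since $d'\leq(1+2L')\Delta_\rho(z_0)$, the lemma holds with $L:=L'+L_1(1+2L')$.
\end{proof}

We apply this to difference quotients of $g$.

\begin{lemma}[Flattening]\label{lem:flat}
For every $k\geq1$ and $\eta\in(0,1)$ there are $\rho\in(0,\eta]$ and $L>0$ with the following property. Given a saddle function and $\Lambda\geq1$, there is a DC map $z$ with $|z|\leq L\Delta_\rho(0)$ such that, for each $t$ with $\Delta_\eta(z)>0$, some unit vector $\nu\in\R^k$ satisfies
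\[
\{q\in B\mid\gamma(z,q)\leq\Lambda\Delta_\eta(z)\}\subset\{q\mid|\nu\cdot q|\leq2\eta\}.
\]
\end{lemma}

\begin{proof}
Let $\tau:=\eta/(4k)$, and fix a finite $\tau$-dense subset $A$ of $B_{1-\tau}$. For $a\in A$ define the DC map
\[
\zeta_a(t):=\frac1\tau\sum_{i=1}^k\big(g(t,a+\tau e_i)-g(t,a)\big)e_i.
\]
Let $z$ be given by Lemma \ref{lem:avoid} for these maps, with $z_0=0$ and $\varepsilon:=\tau/(2\sqrt k\Lambda)$. The resulting constants $\rho$ and $L$ depend only on $k$ and $\eta$.

Fix $t$ with $d:=\Delta_\eta(z)>0$, and let $C:=\{q\in B\mid\gamma(z,q)\leq\Lambda d\}$. This compact convex set meets $B_\eta$. Suppose that it contains a ball of radius $2\tau$. Then it contains $a,a+\tau e_1,\dots,a+\tau e_k$ for some $a\in A$, and so
\[
\tau|(\zeta_a-z)\cdot e_i|=|\gamma(z,a+\tau e_i)-\gamma(z,a)|\leq\Lambda d\qquad(1\leq i\leq k).
\]
This gives $d\leq\varepsilon|z-\zeta_a|\leq d/2$, a contradiction.

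By John's theorem \cite{John}, a convex body in $\R^k$ contains an ellipsoid whose $k$-fold dilation about its center contains the body. If $C$ has interior points, the shortest semi-axis of this ellipsoid is less than $2\tau$; otherwise $C$ lies in a hyperplane. In either case $C$ lies in a slab of width $4k\tau=\eta$. This slab meets $B_\eta$, so its unit normal $\nu$ has the required property.
\end{proof}

\subsection{Induction on the dimension}

\begin{proof}[Proof of Theorem \ref{thm:selection}]
The case $k=0$ is trivial. Let $k\geq1$, and assume the theorem in dimension $k-1$.

\emph{Step 1: Constants.}
Put $r_k:=\eta$. Successively for $i=k,\dots,1$, let $(r_{i-1},L_i)$ be the constants $(\rho,L)$ of the theorem for dimension $k-1$ and radius $r_i/(4\sqrt k)$. Then
\begin{equation}\label{eq:radii}
r_0\leq r_{i-1}\leq\frac{r_i}{4\sqrt k}\qquad(1\leq i\leq k).
\end{equation}
Let $\Lambda:=\prod_{i=1}^k(1+2L_i)$. Let $(\rho,L_0)$ be the constants of Lemma \ref{lem:flat} for the radius $r_0$, and let $z_0$ be the map which that lemma provides for $g$ and $\Lambda$.

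\emph{Step 2: Corrections along coordinate hyperplanes.}
Let $\pi_i$ be the orthogonal projection onto $e_i^\perp\simeq\R^{k-1}$. For $q'\in B\cap e_i^\perp$ put
\[
g_i\big((t,z),q'\big):=\min\{g(t,q)-z\cdot q\mid q\in B,\ \pi_iq=q'\}.
\]
This function is concave in $(t,z)$ and convex in $q'$. It is also continuous, as one sees by writing $q=q'+s\sqrt{1-|q'|^2}\,e_i$ with $|s|\leq1$. So $g_i$ is a saddle function with parameter $(t,z)\in\R^{n+k}$. Its gap at $w\in e_i^\perp$ and $q'$ equals
\[
\min\{\gamma(t,z+w,q)\mid q\in B,\ \pi_iq=q'\}.
\]
In particular, its defect of radius $r$ at $w=0$ is at most $\Delta_r(t,z)$. The induction hypothesis therefore gives a DC map $w_i:\R^{n+k}\to e_i^\perp$ such that, for all $(t,z)$,
\begin{gather}
|w_i(t,z)|\leq L_i\Delta_{r_{i-1}}(t,z),\label{eq:wa}\\
\gamma(t,z+w_i(t,z),q)=0\quad\text{for some $q\in B$ with }|\pi_iq|\leq\frac{r_i}{4\sqrt k}.\label{eq:wb}
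\end{gather}

Define DC maps $z_i(t):=z_{i-1}(t)+w_i(t,z_{i-1}(t))$ for $i=1,\dots,k$. For $0\leq i\leq k$ put
\[
d_i:=\Delta_{r_i}(z_i),\qquad s_i:=d_0+2\sum_{j=1}^i|z_j-z_{j-1}|.
\]
Then $d_i\leq s_i$, and \eqref{eq:wa} gives $s_i\leq s_{i-1}+2L_id_{i-1}\leq(1+2L_i)s_{i-1}$. Consequently
\begin{equation}\label{eq:total}
2|z_i-z_0|\leq\Lambda d_0\qquad(1\leq i\leq k).
\end{equation}
Since $|z_0|\leq L_0\Delta_\rho(0)$ and $d_0\leq(1+2L_0)\Delta_\rho(0)$, the map $z:=z_k$ satisfies $|z|\leq L\Delta_\rho(0)$ with $L:=L_0+\Lambda(1+2L_0)$.

\emph{Step 3: One of the corrections removes the defect.}
Fix $t$. We must show that $d_k=0$. If $d_i=0$ for some $i<k$, then $z_{i+1}=z_i$ by \eqref{eq:wa}, and so $d_{i+1}=0$. It thus suffices to find one index $i$ with $d_i=0$, and we may assume $d_0>0$.

Take $\nu$ from Lemma \ref{lem:flat}, and choose $i$ with $|\nu\cdot e_i|\geq1/\sqrt k$. By \eqref{eq:wb} there is $q\in B$ with $\gamma(z_i,q)=0$ and $|\pi_iq|\leq r_i/(4\sqrt k)$. By \eqref{eq:total} we have $\gamma(z_0,q)\leq\Lambda d_0$, and hence $|\nu\cdot q|\leq2r_0$. It follows that $|q\cdot e_i|\leq\sqrt k(2r_0+|\pi_iq|)$. Using \eqref{eq:radii}, we conclude that
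\[
|q|\leq|\pi_iq|+|q\cdot e_i|\leq2\sqrt k\,(r_0+|\pi_iq|)\leq r_i.
\]
Thus $d_i=0$.
\end{proof}

We shall use the theorem in the following dual form. A function $u$ is \emph{superlinear} if $u(x)/|x|\to\infty$ as $|x|\to\infty$.

\begin{proposition}\label{prop:graph}
Let $u:\R^n\times\R^k\to\R$ be convex and superlinear, and let $r>0$. There is a DC map $\phi:\R^n\to\R^k$ such that for every $t\in\R^n$:
\begin{itemize}
\item[(a)] the subdifferential $\partial u(t,\phi(t))$ contains a vector $(\tau,q)\in\R^n\times\R^k$ with $|q|\leq r$;
\item[(b)] $|\phi(t)|\leq\frac Lr\big(u(t,0)-\min_zu(t,z)\big)$, where $L$ depends only on $k$.
\end{itemize}
\end{proposition}

\begin{proof}
Dividing $u$ by $2r$, we may assume that $r=1/2$. By superlinearity, the partial conjugate
\[
g(t,q):=\max_{z\in\R^k}\big(q\cdot z-u(t,z)\big)
\]
is finite and continuous on $\R^n\times\R^k$. It is convex in $q$, and it is concave in $t$ because $u$ is jointly convex. Let $\phi$ be the map given by Theorem \ref{thm:selection} for $g|_{\R^n\times B}$ and $\eta=1/2$.

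For each $t$, the convex function $q'\mapsto g(t,q')-\phi(t)\cdot q'$ has a local, hence global, minimum at some $q\in B_{1/2}$. By conjugate duality, $q$ is a subgradient of $u(t,\cdot)$ at $\phi(t)$, and it extends to a subgradient $(\tau,q)$ of $u$; see \cite[Theorems 23.5 and 23.9]{Roc}. This proves (a). Since $g(t,\cdot)\geq-u(t,0)$, we have
\[
\Delta_\rho(t,0)\leq g(t,0)-\min_Bg(t,\cdot)\leq u(t,0)-\min_zu(t,z),
\]
which proves (b).
\end{proof}

\section{DC structure: Euclidean case}\label{sec:Euclid}

\subsection{Semi-concave functions and singular graphs}\label{subsec:construction}

Throughout this section $\Omega\subset\R^m$ is open and $v:\Omega\to\R$ is \emph{semi-concave}, meaning that near each point $c|x|^2-v(x)$ is convex for some $c\geq0$. The set $D^*v(x)$ consists of all limits of $Dv(x_j)$, where $x_j\to x$ are points of differentiability, and $\partial v(x):=\conv D^*v(x)$. Both set-valued maps are locally bounded and have closed graphs, and $v$ is differentiable at $x$ exactly when $\partial v(x)$ is a singleton \cite[Section 3.3]{CS}. We use the same notation for a convex function $u$, for which $\partial u$ is the usual subdifferential \cite[Theorem 25.6]{Roc}.

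The following construction will be used twice. Suppose that $0\in\Omega$ and $p_0\notin D^*v(0)$, and write $x=(t,z)\in\R^{m-k}\times\R^k$. There are $c\geq0$ and a superlinear convex function $u:\R^m\to\R$ such that
\begin{equation}\label{eq:model}
u(x)=c|x|^2+p_0\cdot x+v(0)-v(x)\qquad\text{near }0.
\end{equation}
Indeed, for large $c$ the right-hand side is convex near a small closed ball about $0$. Take the supremum of its supporting affine functions at points of that ball, and add the squared distance to the ball. Near $0$ we then have
\begin{equation}\label{eq:transfer}
\partial u(x)=2cx+p_0-\partial v(x),\qquad D^*u(x)=2cx+p_0-D^*v(x).
\end{equation}

Since $0\notin D^*u(0)$, every sufficiently small $r>0$ has the following property: for $|x|<r$, the identities \eqref{eq:transfer} hold and all vectors in $D^*u(x)$ have length greater than $3r$. For such an $r$, let $\phi$ be given by Proposition \ref{prop:graph}, and put
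\begin{equation}\label{eq:S}
\begin{split}
U&:=\{x\mid |x|<r,\text{ and }|\tau|<r\text{ for all }(\tau,q)\in\partial u(x)\},\\
S&:=U\cap\{(t,\phi(t))\mid t\in\R^{m-k}\}.
\end{split}
\end{equation}
The set $U$ is open, so $S$ is a relatively open, possibly empty, part of a DC graph. At each $x\in S$, Proposition \ref{prop:graph} (a) provides an element of $\partial u(x)$ of length at most $2r$. Its distance from $D^*u(x)$ is at least $r$. Hence
\begin{equation}\label{eq:Ssing}
S\subset\Sigma_*(v),\qquad\diam\partial v(x)\geq r\quad\text{for all }x\in S.
\end{equation}

\subsection{Covering by singular DC submanifolds}

Let $\mathcal K$ be the space of nonempty compact convex subsets of $\R^m$ with the Hausdorff distance $d_H$. It is separable, and its closed bounded subsets are compact. The next lemma shows that a single graph captures all nearby points whose superdifferential has approximately a given shape.

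\begin{lemma}\label{lem:cover}
Let $x_0\in\Omega$ and $C\in\mathcal K$, with $k:=\dim C\geq1$ and $C\not\subset D^*v(x_0)$. Then there are $\varepsilon>0$ and a possibly empty $(m-k)$-dimensional DC submanifold $S\subset\Sigma_*(v)$ which contains every $x\in\Omega$ such that
\begin{equation}\label{eq:close}
|x-x_0|<\varepsilon\qquad\text{and}\qquad d_H(\partial v(x),C)<\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
As $D^*v(x_0)$ is closed, the relative interior of $C$ contains a point $p_0\notin D^*v(x_0)$. After an isometry we may assume that $x_0=0$ and $C':=p_0-C\subset\{0\}\times\R^k$. Carry out the construction of Section \ref{subsec:construction} with $r$ so small that $\{0\}\times B_{3r}\subset C'$, and put $\varepsilon:=r/(1+2c)$.

Let $x=(t,z)$ satisfy \eqref{eq:close}. By \eqref{eq:transfer} we have $d_H(\partial u(x),C')<r$, and hence $x\in U$. Suppose that $z\neq\phi(t)$, and let $e$ be the unit vector in the direction of $\phi(t)-z$. Since $(0,3re)\in C'$, there is $(\tau',q')\in\partial u(t,z)$ with $q'\cdot e>2r$. There is also $(\tau,q)\in\partial u(t,\phi(t))$ with $|q|\leq r$. Monotonicity of $\partial u$ gives $q\cdot e\geq q'\cdot e>2r$, a contradiction. Thus $z=\phi(t)$, and $x\in S$.
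\end{proof}

\begin{theorem}[DC structure: Euclidean case]\label{thm:Euclid}
Let $v:\Omega\to\R$ be semi-concave.
\begin{itemize}
\item[(i)] For $1\leq k\leq m$, the set $\{x\in\Sigma_*(v)\mid\dim\partial v(x)=k\}$ is covered by countably many $(m-k)$-dimensional DC submanifolds contained in $\Sigma_*(v)$.
\item[(ii)] Suppose that
\begin{equation}\label{eq:extreme}
\text{$D^*v(x)$ consists of extreme points of $\partial v(x)$, for every $x\in\Omega$.}
\end{equation}
Then $\Sigma_*(v)=\Sigma(v)$. Moreover, for every compact $K\subset\Omega$ and $\delta>0$, the set $K_\delta:=\{x\in K\mid\diam\partial v(x)\geq\delta\}$ is covered by finitely many DC submanifolds contained in $\Sigma(v)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Consider the set of pairs $(x,\partial v(x))$ with $x\in\Sigma_*(v)$ and $\dim\partial v(x)=k$. Lemma \ref{lem:cover} assigns to each pair an open neighborhood in $\Omega\times\mathcal K$ and a submanifold. Since $\Omega\times\mathcal K$ is a separable metric space, countably many of these neighborhoods cover all the pairs. The corresponding submanifolds form the required covering.

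(ii) A convex subset of $\partial v(x)$ with more than one point contains a non-extreme point of $\partial v(x)$. By \eqref{eq:extreme}, it is therefore not contained in $D^*v(x)$. In particular $\Sigma_*(v)=\Sigma(v)$.

The closure $X$ of $\{(x,\partial v(x))\mid x\in K_\delta\}$ in $K\times\mathcal K$ is compact. If $(x_0,C)\in X$, then $\diam C\geq\delta$, and $C\subset\partial v(x_0)$ because $\partial v$ has closed graph. So Lemma \ref{lem:cover} applies at every point of $X$. A finite subcover of $X$ yields the assertion.
\end{proof}

\begin{remark}[Hamilton--Jacobi equations]
Let $v$ be a semi-concave viscosity solution of $H(x,v,Dv)=0$, with $H$ continuous. The equation holds at all points of differentiability, and hence for all reachable gradients. Thus \eqref{eq:extreme} holds whenever each set $\{p\mid H(x,s,p)=0\}$ consists of extreme points of its convex hull. This covers both stationary and evolution equations with Hamiltonians that are strictly convex in the momentum.
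\end{remark}

\subsection{DC propagation in a given direction}

\begin{theorem}[Propagation]\label{thm:prop}
Let $x_0\in\Omega$ and $\theta\in\R^m$, and let $F$ be the set of minimizers of $p\mapsto p\cdot\theta$ on $\partial v(x_0)$. Suppose that $F\not\subset D^*v(x_0)$. Let $Z$ be the linear span of $F-F$, and let $T:=Z^\perp$, so that $\theta\in T$ and $\dim T=m-\dim F$.

Then there are $\varepsilon>0$ and a DC map $\phi:T\to Z$, with $\phi(0)=0$ and $\phi(s\theta)=o(s)$ as $s\downarrow0$, such that every point
\[
x=x_0+s\theta'+\phi(s\theta')\qquad(0\leq s\leq\varepsilon,\ \theta'\in T,\ |\theta'-\theta|\leq\varepsilon)
\]
belongs to $\Sigma_*(v)$ and satisfies $\diam\partial v(x)\geq\varepsilon$.
\end{theorem}

\begin{proof}
We may assume that $x_0=0$ and $Z=\{0\}\times\R^k$. Choose $p_0\in F\setminus D^*v(0)$ and carry out the construction of Section \ref{subsec:construction}. Since $0\in\partial u(0)$, we have $u\geq u(0)=0$. Proposition \ref{prop:graph} (b) then gives
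\begin{equation}\label{eq:phi}
|\phi(t)|\leq\frac Lr\,u(t,0),
\end{equation}
and in particular $\phi(0)=0$. By \eqref{eq:transfer}, the maximum of $p\cdot\theta$ over $p\in\partial u(0)$ is zero, and it is attained exactly on $p_0-F\subset Z$. Hence the directional derivative of $u$ at $0$ in the direction $\theta$ vanishes.

Let $s_j\downarrow0$ and $\theta_j\to\theta$ in $T$, and put $x_j:=s_j\theta_j+\phi(s_j\theta_j)$. As $u$ is locally Lipschitz, $u(s_j\theta_j)=o(s_j)$. By \eqref{eq:phi} we get $\phi(s_j\theta_j)=o(s_j)$, so $x_j/s_j\to\theta$.

Any $p_j\in\partial u(x_j)$ satisfies $p_j\cdot x_j\geq0$, by monotonicity. Thus every limit point $p$ of such a sequence lies in $\partial u(0)$ and satisfies $p\cdot\theta\geq0$, so it belongs to $Z$. It follows that $x_j\in U$, and hence $x_j\in S$, for all large $j$.

Since the sequences were arbitrary, for small $\varepsilon$ all the points in the statement with $s>0$ lie in $S$. The assertion follows from \eqref{eq:Ssing} and from $x_0\in\Sigma_*(v)$, after decreasing $\varepsilon$ if necessary.
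\end{proof}

\begin{remark}\label{rem:arc}
Assume \eqref{eq:AC}, and let $p_0\in\bd[\partial v(x_0)]\setminus D^*v(x_0)$. Let $-\theta$ be a nonzero vector in the relative interior of the normal cone of $\partial v(x_0)$ at $p_0$. Then $p_0\in F$, so Theorem \ref{thm:prop} applies. The graph of $\phi$ over the segment from $0$ to $\varepsilon\theta$ is a one-dimensional DC cell in $\Sigma_*(v)$ with endpoint $x_0$. This extends \cite[Theorem 3.1]{Z10} to all $m$.

For this $\theta$, the space $Z$ is orthogonal to the whole normal cone. So $\dim T$ is at least the dimension of that cone, which is the dimension of the Lipschitz propagation in \cite{AC}. When the cone has dimension $m-1$, \cite[Problem A.6]{MT} asks for a singular Lipschitz hypersurface containing $x_0$. Theorem \ref{thm:prop} gives a piece of a DC hypersurface, with $x_0$ possibly on its boundary. This proviso is necessary, as an endpoint of the medial axis of a planar stadium shows.
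\end{remark}

\subsection{Optimality: realization of arbitrary unions}

We now prove the converse part of Theorem \ref{thm:char}, beginning with a single cell. The smoothing below relies on a standard argument for the differentiability of convex envelopes, cf.\ \cite{KK}.

\begin{lemma}\label{lem:cell}
Let $0\leq d\leq m-1$, let $P\subset\R^d$ be a closed ball, and let $\phi=(a_i-b_i)_{i=1}^{m-d}$, where the $a_i$ and $b_i$ are convex Lipschitz functions on $\R^d$. Put $A:=\{(t,\phi(t))\mid t\in P\}$. Then there are a convex function $u:\R^m\to\R$ with $\Sigma(u)=A$ and a constant $c>0$ such that, for every $x\in A$, some element of $\partial u(x)$ has distance at least $c$ from $D^*u(x)$.
\end{lemma}

\begin{proof}
The conclusion is invariant under linear changes of coordinates. After rescaling the last $m-d$ coordinates, we may assume that $\phi$ and $\psi:=\sum_i(a_i+b_i)$ are $\frac1{10}$-Lipschitz. Choose $\kappa>0$ with $2\kappa|x|\leq\frac1{10}$ on $A$. For $x=(t,z)$ put
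\begin{gather*}
\Psi(x):=(t,z-\phi(t)),\qquad\sigma(x):=\dist(\Psi(x),P\times\{0\}),\\
w(x):=\sigma(x)+\psi(t)+\kappa|x|^2.
\end{gather*}
Since $\Psi$ is a bi-Lipschitz homeomorphism, $\sigma$ is comparable to $d_A:=\dist(\cdot,A)$. The distance to $P\times\{0\}$ is a supremum of affine functions whose slopes have length at most one. For $|q|\leq1$ the function
\[
\psi-q\cdot\phi=\sum_i\big((1-q_i)a_i+(1+q_i)b_i\big)
\]
is convex. Hence $\sigma+\psi$ is convex.

Choose a smooth function $f$ on $\R^m\setminus A$ with $w<f<w+\kappa d_A^2$, and extend it continuously by $f:=w$ on $A$. Let $u$ be the convex envelope of $f$, so that $w\leq u\leq f$.

We first show that $u$ is differentiable at each $x\notin A$. As $f$ is continuous and superlinear, there is a finite convex combination $x=\sum\lambda_ix_i$, with all $\lambda_i>0$, such that $u(x)=\sum\lambda_if(x_i)$. Some $x_i$ lies outside $A$, for otherwise
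\[
u(x)=\sum\lambda_iw(x_i)\geq w(x)+\kappa\sum\lambda_i|x_i-x|^2\geq w(x)+\kappa d_A(x)^2>f(x).
\]
Every affine function supporting $u$ at $x$ touches $f$ from below at this $x_i$. Therefore $\partial u(x)=\{Df(x_i)\}$.

Still for $x\notin A$, let $s:=\sigma(x)$, and choose a unit vector $e$ with $\Psi(x)-se\in P\times\{0\}$. Then $\sigma(x-se)\leq s/10$, and so
\[
s|Du(x)|\geq u(x)-u(x-se)\geq w(x)-f(x-se)\geq\big(\tfrac8{10}-2\kappa|x|\big)s-O(s^2).
\]
Thus every limit of gradients of $u$ along a sequence approaching $A$ from outside has length at least $\frac7{10}$.

Now let $x\in A$. Since $u\geq\psi+\kappa|\cdot|^2$ with equality at $x$, the set $\partial u(x)$ contains a vector of length at most $\frac2{10}$. Since $A$ is nowhere dense, it also contains a vector of length at least $\frac7{10}$. Hence $\Sigma(u)=A$. Consequently every element of $D^*u(x)$ is a limit from outside $A$, and we may take $c=\frac12$.
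\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
The first assertion follows from Theorem \ref{thm:Euclid} (i). For the converse we sum a series of convex functions, as in \cite[Proposition A.4]{MT}.

Write $A=\bigcup_jA_j$, where each $A_j$ is, up to an isometry, as in Lemma \ref{lem:cell}. This is possible because a convex function defined near a closed ball agrees on that ball with a convex Lipschitz function on the whole space. Let $u_j$ and $c_j$ be given by the lemma. Successively choose $\varepsilon_j>0$ so small that $\varepsilon_j|u_j|\leq2^{-j}$ on $\{|x|\leq j\}$ and that, for every $i<j$, the Lipschitz constant of $\varepsilon_ju_j$ on the $1$-neighborhood of $A_i$ is at most $2^{i-j}\varepsilon_ic_i/3$. Then $u:=\sum_j\varepsilon_ju_j$ is finite and convex.

If $x\notin A$, all partial sums are differentiable at $x$. The tails are convex and tend to zero locally uniformly, so their Lipschitz constants near $x$ tend to zero. Hence $\partial u(x)$ is a singleton.

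If $x\in A$, let $i$ be the least index with $x\in A_i$. Near $x$ we have $u=f+\varepsilon_iu_i+h$, where $f$ is convex and $C^1$, and $h$ is convex with Lipschitz constant at most $\ell:=\varepsilon_ic_i/3$. Subdifferentials of finite convex functions add, so wherever $u$ is differentiable all three summands are. Thus $D^*u(x)$ lies within distance $\ell$ of $Df(x)+\varepsilon_iD^*u_i(x)$. On the other hand, $\partial u(x)$ contains a vector at distance at least $\varepsilon_ic_i-\ell=2\ell$ from the latter set. Hence $\partial u(x)\neq D^*u(x)$, and $v:=-u$ has the required properties.
\end{proof}

\section{DC structure: Finslerian case}\label{sec:Finsler}

\subsection{Properties of the distance function}

An \emph{$N$-segment to $p$} is a unit-speed geodesic from $N$ to $p$ of length $d_N(p)$. For a unit vector $\xi\in T_pM$, let $\omega_\xi:=g_\xi(\xi,\cdot)$, where $g_\xi$ is the fundamental tensor of the Finsler metric. The sets $D^*d_N(p)$ and $\partial d_N(p)$ are defined in a chart and regarded as subsets of $T_p^*M$. We use the following known facts.
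\begin{itemize}
\item[(F1)] The function $d_N$ is semi-concave in every chart of $M\setminus N$ \cite[Lemma 4.3]{MT}.
\item[(F2)] The set $D^*d_N(p)$ consists of the covectors $\omega_\xi$, where $\xi$ ranges over the terminal velocities of the $N$-segments to $p$ \cite[Lemma 3.7]{MT}.
\item[(F3)] The Legendre map $\xi\mapsto\omega_\xi$ is a bijection from the unit sphere of $T_pM$ onto the boundary of the dual unit ball $B_p^*\subset T_p^*M$, and $B_p^*$ is strictly convex \cite{BCS}.
\item[(F4)] An interior point of an $N$-segment admits only one $N$-segment, and $d_N$ is differentiable there; see \cite[Theorem 2.3]{ST}.
\end{itemize}

\subsection{Proofs of the structure theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (F1)--(F3), in every chart of $M\setminus N$ the function $d_N$ is semi-concave and satisfies \eqref{eq:extreme}. Applying Theorem \ref{thm:Euclid} in countably many charts proves (ii).

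For (iii), write $K$ as a finite union of compact subsets of charts. On each of them the Euclidean and Riemannian norms of covectors are comparable, so Theorem \ref{thm:Euclid} (ii) applies.

By (ii), $\Sigma(N)$ is a countable union of DC cells $A_1,A_2,\dots$. Each cell is a finite disjoint union of DC submanifolds: a cell of positive dimension consists of the graph over an open ball and the graph over its boundary sphere, the latter being two points when the dimension is one. Cells are compact, so $A_j\setminus\bigcup_{i<j}A_i$ is relatively open in $A_j$. It is therefore again a finite disjoint union of DC submanifolds. These sets partition $\Sigma(N)$, which proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cells}]
By Theorem \ref{thm:main} (ii), the set $\Sigma(N)\setminus\Sigma_{[m]}(N)$ is covered by countably many DC cells of positive dimension contained in $\Sigma(N)$, and $\Sigma_{[m]}(N)$ is countable. Such cells contain no isolated points of $\Sigma(N)$. It remains to show that each $p\in\Sigma_{[m]}(N)$ either lies in such a cell or is isolated.

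If $\bd[\partial d_N(p)]\not\subset D^*d_N(p)$, then Remark \ref{rem:arc}, applied in a chart, gives a one-dimensional DC cell in $\Sigma(N)$ containing $p$.

Otherwise, by (F2) and (F3), the boundary of the convex body $\partial d_N(p)\subset B_p^*$ lies in $\bd[B_p^*]$. Every ray from an interior point of $\partial d_N(p)$ then leaves the two bodies at the same point, so they coincide. Hence $D^*d_N(p)=\bd[B_p^*]$, and every unit vector at $p$ is the terminal velocity of an $N$-segment.

Let $x$ satisfy $0<d(x,p)<d_N(p)$. A unit-speed minimal geodesic from $x$ to $p$ has the same terminal velocity as some $N$-segment to $p$, and is therefore a proper final part of it. By (F4), $x\notin\Sigma(N)$. Thus $p$ is isolated in $\Sigma(N)$.
\end{proof}

\appendix

\section{A stratum which is a Cantor set}

The following example shows that the submanifolds in Theorem \ref{thm:main} (ii) may have to leave the stratum that they cover, even when $N$ has smooth boundary.

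\begin{example}\label{ex:cantor}
Let $E\subset\R$ be a Cantor set. Choose $f\in C^\infty(\R)$ with $f^{-1}(0)=E$ and $|f|,|f'|,|f''|\leq\frac1{10}$. Write the points of $\R^3$ as $(b,y)$ with $b=(t,x)$, and put
\[
\psi(b):=1-(1-f(t)^2)x^2,\qquad N:=\{(b,y)\mid y^2\geq\psi(b)\}.
\]
The complement of $N$ is a smooth tube with elliptical cross sections, which are round exactly for $t\in E$. Its closure lies in $\{|x|<2\}$. We claim that
\begin{equation}\label{eq:example}
\Sigma(N)\subset\{y=0\},\qquad\Sigma_{[2]}(N)=E\times\{(0,0)\},\qquad\Sigma_{[3]}(N)=\emptyset.
\end{equation}

Let $G(b):=|b|^2+\psi(b)=1+t^2+f(t)^2x^2$. On $\{|x|<2\}$ the function $G-t^2/2$ is convex, since its Hessian has positive first diagonal entry and determinant
\[
2f^2\big(1+2(ff''-3(f')^2)x^2\big)\geq0.
\]
The inward normal ray of the tube at $(b,y)\in\bd[N]$ passes through
\[
c(b):=(b,y)+\big(\tfrac12D\psi(b),-y\big)=\big(\tfrac12DG(b),0\big).
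\]
For $(b',y')\in\bd[N]$ we have
\[
|c(b)-(b',y')|^2=|c(b)|^2+G(b')-DG(b)\cdot b'.
\]
By convexity, the points of $\bd[N]$ nearest to $c(b)$ are exactly those with $DG(b')=DG(b)$. Writing $b'=(t',x')$, this equality forces $t'=t$, and then $x'=x$ unless $t\in E$. So $c(b)$ has at most two nearest points if $t\notin E$. If $t\in E$, then $c(b)=(t,0,0)$, and its nearest points form a circle.

To prove \eqref{eq:example} it remains to see that every singular point $p$ is of the form $c(b)$. If $(b,y)$ is a nearest point to $p$, then $p=(b,y)+s(\frac12D\psi(b),-y)$ with $s>0$, and (F4) excludes $s<1$. Suppose that $s>1$. If $y\neq0$, then $(b,-y)$ is closer to $p$. If $y=0$, the squared distance from $p$ to $(b',y')\in\bd[N]$ is a smooth function of $b'$ with gradient $(1-s)D\psi(b)$ at $b$. It decreases in the direction $D\psi(b)$, which points into $\{\psi>0\}$. Both cases are impossible, so $s=1$.

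Finally, for $t\in E$ the radii of the round cross section are $N$-segments, so its center is its only singular point. By \eqref{eq:example} and invariance of domain, a hypersurface contained in $\Sigma(N)$ is an open subset of the plane $\{y=0\}$. It therefore misses the uncountable set $\Sigma_{[2]}(N)$. Thus every representation of $\Sigma(N)$ as a countable union of DC submanifolds must use curves through $\Sigma_{[2]}(N)$, although this stratum contains no arc.
\end{example}

\begin{thebibliography}{99}

\bibitem{AC} P.~Albano and P.~Cannarsa, \emph{Structural properties of singularities of semiconcave functions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{28} (1999), 719--740.

\bibitem{AAC} G.~Alberti, L.~Ambrosio, and P.~Cannarsa, \emph{On the singularities of convex functions}, Manuscripta Math. \textbf{76} (1992), 421--435.

\bibitem{ACS} L.~Ambrosio, P.~Cannarsa, and H.~M. Soner, \emph{On the propagation of singularities of semi-convex functions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{20} (1993), 597--616.

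\bibitem{AG} P.~Angulo Ardoy and L.~Guijarro, \emph{Cut and singular loci up to codimension 3}, Ann. Inst. Fourier \textbf{61} (2011), 1655--1681.

\bibitem{BCS} D.~Bao, S.-S. Chern, and Z.~Shen, \emph{An introduction to Riemann--Finsler geometry}, Springer, New York, 2000.

\bibitem{Bia} A.~Bia{\l}o\.{z}yt, \emph{The tangent cone, the dimension and the frontier of the medial axis}, NoDEA Nonlinear Differential Equations Appl. \textbf{30} (2023), Paper No. 27.

\bibitem{BR} A.~Br{\o}ndsted and R.~T. Rockafellar, \emph{On the subdifferentiability of convex functions}, Proc. Amer. Math. Soc. \textbf{16} (1965), 605--611.

\bibitem{CCF} P.~Cannarsa, W.~Cheng, and A.~Fathi, \emph{Singularities of solutions of time dependent Hamilton--Jacobi equations. Applications to Riemannian geometry}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{133} (2021), 327--366.

\bibitem{CCHW} P.~Cannarsa, W.~Cheng, J.~Hong, and W.~Wei, \emph{On the cut locus of Hamilton--Jacobi equations I: structure and propagation via the touching approach}, arXiv:2609.02879.

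\bibitem{CS} P.~Cannarsa and C.~Sinestrari, \emph{Semiconcave functions, Hamilton--Jacobi equations, and optimal control}, Birkh\"auser, Boston, 2004.

\bibitem{CY} P.~Cannarsa and Y.~Yu, \emph{Singular dynamics for semiconcave functions}, J. Eur. Math. Soc. \textbf{11} (2009), 999--1024.

\bibitem{DLZ} A.~Durand, X.~Liang, and S.~Zhang, \emph{Dual medial axes in finite-dimensional normed spaces}, arXiv:2610.30878.

\bibitem{Erd} P.~Erd\H{o}s, \emph{On the Hausdorff dimension of some sets in Euclidean space}, Bull. Amer. Math. Soc. \textbf{52} (1946), 107--109.

\bibitem{Har} P.~Hartman, \emph{On functions representable as a difference of convex functions}, Pacific J. Math. \textbf{9} (1959), 707--713.

\bibitem{John} F.~John, \emph{Extremum problems with inequalities as subsidiary conditions}, Studies and essays presented to R.~Courant on his 60th birthday, Interscience, New York, 1948, 187--204.

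\bibitem{KK} B.~Kirchheim and J.~Kristensen, \emph{Differentiability of convex envelopes}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{333} (2001), 725--728.

\bibitem{Lia} X.~Liang, \emph{On the dimension of $k$-medial axis for arbitrary closed set}, arXiv:2404.13540.

\bibitem{MT} T.~Miura and M.~Tanaka, \emph{Delta-convex structure of the singular set of distance functions}, Comm. Pure Appl. Math. \textbf{77} (2024); arXiv:2204.10449.

\bibitem{Pav} D.~Pavlica, \emph{On the points of non-differentiability of convex functions}, Comment. Math. Univ. Carolin. \textbf{45} (2004), 727--734.

\bibitem{Roc} R.~T. Rockafellar, \emph{Convex analysis}, Princeton University Press, Princeton, 1970.

\bibitem{ST} S.~V. Sabau and M.~Tanaka, \emph{The cut locus and distance function from a closed subset of a Finsler manifold}, Houston J. Math. \textbf{42} (2016), 1157--1197.

\bibitem{Ves} L.~Vesel\'y, \emph{A parametric smooth variational principle and support properties of convex sets and functions}, J. Math. Anal. Appl. \textbf{350} (2009), 550--561.

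\bibitem{VZ} L.~Vesel\'y and L.~Zaj\'{i}\v{c}ek, \emph{Delta-convex mappings between Banach spaces and applications}, Dissertationes Math. \textbf{289} (1989).

\bibitem{Z79} L.~Zaj\'{i}\v{c}ek, \emph{On the differentiation of convex functions in finite and infinite dimensional spaces}, Czechoslovak Math. J. \textbf{29} (1979), 340--348.

\bibitem{Z10} L.~Zaj\'{i}\v{c}ek, \emph{A note on propagation of singularities of semiconcave functions of two variables}, Comment. Math. Univ. Carolin. \textbf{51} (2010); arXiv:1002.2911.

\end{thebibliography}

\end{document}
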